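\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Acyc}{\mathcal{A}^{\mathrm{cyc}}}
\newcommand{\CMRD}{\mathbb{C}^{\mathrm{MRD}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Asymptotically Optimal Cyclic Subspace Codes and Extensions of Lifted MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A constant dimension code in $\F_{q^n}$ is cyclic if it is invariant under
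multiplication by the nonzero field elements. It is shown that cyclic codes
can be asymptotically as large as lifted maximum rank distance (MRD) codes,
throughout the range of minimum distances. If $k$ divides $n$ and $n/k$ does
not divide $t$, then there is a cyclic code with $(1-o(1))q^{(n-k)t}$
codewords of dimension $k$, any two of which meet in dimension less than $t$.
These codes asymptotically attain the Johnson bound when the field size or
the distance grows. Codewords of smaller dimension, not necessarily dividing
$n$, are also treated. The construction replaces the graph of a linearized
polynomial by an additive curve. The same idea gives a general lower bound for
codes which contain a lifted MRD code. For binary codes with distance four and
large dimension, this bound exceeds $0.673$ times the Johnson bound.
\end{abstract}

\begin{IEEEkeywords}
constant dimension codes, cyclic subspace codes, Johnson bound, lifted MRD
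codes, linearized polynomials.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{L}{et} $q$ be a prime power and let $V$ be an $n$-dimensional
vector space over $\F_q$. The \emph{subspace distance} between two
$k$-dimensional subspaces $X,Y$ of $V$ is
$$
d_S(X,Y)=2k-2\dim(X\cap Y).
$$
An $(n,M,2\delta,k)_q$ \emph{constant dimension code} is a set of $M$ such
subspaces whose pairwise distances are at least $2\delta$, and
$\cA_q(n,2\delta,k)$ is the largest possible $M$. Koetter and
Kschischang~\cite{KK} showed how these codes correct errors in random network
coding. In the statements about codes we always write
$$
t=k-\delta+1 .
$$
The distance condition says that no $t$-dimensional subspace lies in two
codewords. This gives the Johnson bound~\cite{WXS,EV}
\begin{equation}
\label{eq:johnson}
\cA_q(n,2\delta,k)\le J_q(n,k,t):=
\frac{\gauss{n}{t}{q}}{\gauss{k}{t}{q}}
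<\frac{q^{(n-k)t}}{\eta_\delta(q)},
\end{equation}
where $\gauss{n}{t}{q}$ is the Gaussian coefficient and
$\eta_\delta(q)=\prod_{i\ge\delta}(1-q^{-i})$.

For $n\ge 2k$, a \emph{lifted MRD code} $\CMRD$ consists of the graphs of the
linear maps in a $k\times(n-k)$ maximum rank distance code with minimum
distance $\delta$~\cite{SKK}. It has $q^{(n-k)t}$ codewords. Since
$\eta_\delta(q)\to1$ as $q^\delta\to\infty$, it is asymptotically optimal
when the field size or the distance grows. For $\delta\ge2$ it always has more
than $0.577$ times the number of codewords allowed by~(\ref{eq:johnson}).

Etzion and Silberstein~\cite{ES} described $\CMRD$ as a transversal design,
and used this description to bound the number of codewords which can be added
to it. They pointed out that, apart from a few codes with small parameters,
all the largest codes known contained $\CMRD$. Most of the exceptions were
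\emph{cyclic}, i.e., they were sets of subspaces of $V=\F_{q^n}$ invariant
under the maps $X\mapsto\lambda X$, $\lambda\in\F_{q^n}^*$~\cite{EV,KoKu}.
This leads to two questions. Can cyclic codes compete with lifted MRD codes in
general, or is this a feature of small parameters? And how many codewords can
be added to a lifted MRD code?

Let $\Acyc_q(n,2\delta,k)$ be the maximum size of a cyclic
$(n,M,2\delta,k)_q$ code. Cyclic codes have been studied extensively, and the
first nontrivial $q$-analogs of Steiner systems were found among
them~\cite{BEOVW}. Algebraic constructions are based on single
orbits~\cite{TMBR}, subspace polynomials~\cite{BEGR,OO}, and Sidon
spaces~\cite{RRT}. Almost all of this work concerns $t=2$, i.e., distance
$2k-2$, and most of it assumes that $k$ divides $n$. For this distance, codes
which asymptotically reach the Johnson bound are known for certain values of
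$n/k$~\cite{CS}. We know of no earlier construction of comparable quality for
general $t\ge3$. A greedy choice of codewords is of little help, since even
without the cyclic constraint the Gilbert--Varshamov bound is smaller than
$|\CMRD|$ by a factor of order $q^{t(k-t)}$.

Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $n=Nz$ and $2\le t\le k\le z$, and suppose that $N$ does not divide $t$.
Then
$$
\Acyc_q(n,2\delta,k)\ge(1-\varepsilon)\,q^{(n-z)t}\,\cA_q(z,2\delta,k),
$$
where $\varepsilon=(t+2)q^{\lfloor t/N\rfloor-z}$. In particular, if $k=z$ or
$k\le z/2$, then
$$
\Acyc_q(n,2\delta,k)\ge(1-\varepsilon)\,q^{(n-k)t}.
$$
\end{theorem}

Here $\varepsilon\le(z+2)q^{-z/2}$, which tends to zero as $q^z\to\infty$,
uniformly in the other parameters. Thus, when $k$ divides $n$, the asymptotic
size of the largest cyclic code as $q^\delta\to\infty$ is determined for every
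$t$ and every ratio $n/k$ other than the divisors of $t$. For these remaining
ratios we come within a factor of about $q^k$ of $|\CMRD|$. For $n=2k$ and odd
$t$ we obtain cyclic codes with exactly $q^{kt}+1$ codewords.

For the second question, we prove that for all $n\ge2k$,
\begin{equation}
\label{eq:introbound}
\cA_q(n,2\delta,k)\ge q^{(n-k)t}
\Bigl(\sum_{j\ge0}\frac{1}{|\GL_{j\delta}(q)|}-o(1)\Bigr)
\end{equation}
as $k\to\infty$ with $q$ and $\delta$ fixed. The codes contain $\CMRD$, and
their exact sizes are given in Theorem~\ref{thm:extension}.

Both results come from one idea. A codeword of the lifted Gabidulin code is
the graph $y=f(x)$ of a linearized polynomial. This singles out the subspace
$x=0$, which no codeword meets, and so the code cannot be cyclic. We use
instead the curves $x\mapsto\sum_i v_ix^{q^i}$, where $x$ ranges over a
subfield. Curves of this kind with two terms are the Sidon spaces of Roth,
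Raviv, and Tamo~\cite{RRT}. We control the intersection of two curves through
the equations of low degree which they satisfy. This is a linearized version
of the theory of minimal bases and Hermite--Pad\'e
approximation~\cite{For,BCL}. In the Hamming space, polynomials were replaced
by rational functions by Elkies~\cite{Elk}.

The paper proceeds as follows. Section~\ref{sec:prelim} collects the
properties of linearized polynomials which we need. In
Section~\ref{sec:curves} we study the curves and their intersections. In
Section~\ref{sec:cyclic} we construct the cyclic codes and prove
Theorem~\ref{thm:main}. Section~\ref{sec:extension} deals with codes which
contain $\CMRD$, and Section~\ref{sec:conclude} lists the problems which remain
open.

\section{Linearized polynomials}
\label{sec:prelim}

\subsection{The ring of linearized polynomials}

Let $F$ be a finite extension of $\F_q$. Let $\cR$ be the ring of linearized
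polynomials $\sum_i c_ix^{q^i}$, $c_i\in F$, in which the product is
composition. We write $\sigma$ for $x^q$, so that the elements of $\cR$ are
the sums $\sum_i c_i\sigma^i$, and $\sigma c=c^q\sigma$. The \emph{degree}
always means the degree in $\sigma$. The polynomials are formal, i.e., two of
them may define the same map on $F$.

We use the following facts, due to Ore~\cite{Ore1,Ore2}.
\begin{enumerate}
\item[(O1)] Degrees add under multiplication, and there is division with
remainder on both sides. Hence, $\cR$ has no zero divisors, its units are the
elements of $F^*$, and its one-sided ideals are principal.
\item[(O2)] The roots in $F$ of a nonzero polynomial of degree $j$ form an
$\F_q$-subspace of dimension at most $j$.
\item[(O3)] For an $s$-dimensional $\F_q$-subspace $Y$ of $F$, the polynomial
$P_Y=\prod_{y\in Y}(x-y)$ is a monic element of $\cR$ of degree $s$. A
polynomial vanishes on $Y$ if and only if it belongs to $\cR P_Y$. The monic
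right divisors of $P_Y$ are the polynomials $P_{Y'}$, where $Y'$ is a subspace
of $Y$.
\item[(O4)] If $g,g'\ne0$ have a greatest common right divisor of degree $s$,
then $Dg=D'g'$ for some $D,D'$ with $\deg D=\deg g'-s$ and $\deg D'=\deg g-s$.
The common roots of $g$ and $g'$ are the roots of this divisor.
\end{enumerate}

\subsection{Coprime pairs}

A pair $(f,g)\in\cR^2$ is \emph{coprime} if $f\cR+g\cR=\cR$. Two pairs are
\emph{equivalent} if they have the form $(f,g)$ and $(cf,cg)$, $c\in F^*$. Let
$$
S(f,g)=\{(x,y)\in F^2 : f(x)=g(y)\}.
$$

\begin{lemma}
\label{lem:pairs}
If $(f,g)$ is coprime, then $|S(f,g)|=|F|$. If $(f,g)$ and $(f',g')$ are
inequivalent coprime pairs, where $f,f'$ have degrees at most $\alpha$ and
$g,g'$ have degrees at most $\beta$, with $\alpha,\beta\ge0$, then
$$
\dim_{\F_q}\bigl(S(f,g)\cap S(f',g')\bigr)\le\alpha+\beta .
$$
\end{lemma}

\begin{proof}
We have $fu+gw=1$ for some $u,w\in\cR$. Hence, $(x,y)\mapsto f(x)-g(y)$ maps
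$F^2$ onto $F$, and its kernel has size $|F|$.

If $g=0$, then $f$ is a unit and $S(f,g)=\{0\}\times F$. In this case
$g'\ne0$, as the pairs are inequivalent, and the intersection has dimension at
most $\beta$. So we may assume that $g,g'\ne0$. Take $s,D,D'$ as in (O4).
Every $(x,y)$ in the intersection satisfies $(Df-D'f')(x)=0$.

Suppose that $Df=D'f'$. Then
$$
D\cR=Df\cR+Dg\cR=D'f'\cR+D'g'\cR=D'\cR ,
$$
so $D=D'c$ with $c\in F^*$. Cancelling $D'$ gives $(f',g')=(cf,cg)$, a
contradiction. Therefore, $Df-D'f'$ is nonzero, and the projection of the
intersection on the first coordinate has dimension at most $\alpha+\beta-s$.
The kernel of this projection consists of common roots of $g$ and $g'$, and so
it has dimension at most $s$.
\end{proof}

\section{Additive curves and their intersections}
\label{sec:curves}

In this section $Q=q^z$, $F=\F_Q$, $N\ge2$, and $t$ is any positive integer
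which is not divisible by $N$. Write
\begin{equation}
\label{eq:param}
t=aN+r,\qquad 1\le r\le N-1,\qquad d=t-1-a .
\end{equation}

\subsection{Regular curves}

A \emph{curve} is a column vector $v\in\cR^N$. We write
$v=\sum_iv_i\sigma^i$ with $v_i\in F^N$, and associate with $v$ the
$\F_q$-subspace
$$
U_v=\Bigl\{\sum\nolimits_i v_ix^{q^i}: x\in F\Bigr\}\subseteq F^N .
$$
A row vector $L\in\cR^{1\times N}$ defines an $\F_q$-linear map $F^N\to F$,
and the product $Lv\in\cR$ satisfies $(Lv)(x)=L(v(x))$. Since $c\mapsto c^q$
permutes $F$, we can write $L=\sum_j\sigma^j\ell_j$ in a unique way, with rows
$\ell_j\in F^{1\times N}$. Then
\begin{equation}
\label{eq:product}
Lv=\sum_{i,j}(\ell_jv_i)^{q^j}\sigma^{i+j}.
\end{equation}
The \emph{equations} of $v$ of degree at most $j$ form the set
$$
\cL_j(v)=\{L\in\cR^{1\times N}:\deg L\le j,\ Lv=0\},
$$
and $\cL_{-1}(v)=\{0\}$. This is a vector space over $F$ under multiplication
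from the left. It is the kernel of the $F$-linear map $L\mapsto Lv$, and hence
for $v\ne0$,
\begin{equation}
\label{eq:dim}
\dim_F\cL_j(v)\ge N(j+1)-(\deg v+j+1).
\end{equation}
The map $L\mapsto\ell_j$ on $\cL_j(v)$ is semilinear with respect to an
automorphism of $F$, and its kernel is $\cL_{j-1}(v)$. Thus, its image is an
$F$-subspace of dimension $\dim_F\cL_j(v)-\dim_F\cL_{j-1}(v)$.

A curve $v$ of degree at most $d$ is called \emph{regular} if
$$
\cL_{a-1}(v)=\{0\}\qquad\text{and}\qquad\dim_F\cL_a(v)=N-r .
$$
By (\ref{eq:param}) and (\ref{eq:dim}), for every curve $u$, including $u=0$,
\begin{equation}
\label{eq:lowdeg}
\deg u<d\quad\Longrightarrow\quad\dim_F\cL_a(u)>N-r .
\end{equation}
So a regular curve has degree exactly $d$. For a regular $v$ we define
$$
E(v)=\{y\in F^N:\ell_ay=0\ \text{ for all }L\in\cL_a(v)\}.
$$
This is an $r$-dimensional $F$-subspace, and by (\ref{eq:product}) it contains
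the leading coefficient $v_d$. Thus, each regular curve determines a flag
$Fv_d\subseteq E(v)$.

For $c\in F^*$, the curve $vc$ has the same equations, the same flag, and the
same subspace as $v$. For $\Gamma\in\GL_N(F)$ we have
$\cL_j(\Gamma v)=\cL_j(v)\Gamma^{-1}$. Hence, $\Gamma v$ is regular whenever
$v$ is, and
\begin{equation}
\label{eq:equiv}
U_{\Gamma v}=\Gamma U_v,\quad(\Gamma v)_i=\Gamma v_i,\quad
E(\Gamma v)=\Gamma E(v).
\end{equation}

\begin{lemma}
\label{lem:primitive}
If $v$ is regular and $v=ug$, with $u\in\cR^N$ and $g\in\cR$, then
$g\in F^*$. The map $x\mapsto v(x)$ is injective on $F$, so
$\dim_{\F_q}U_v=z$.
\end{lemma}

\begin{proof}
As $\cR$ has no zero divisors, $\cL_a(u)=\cL_a(v)$. By (\ref{eq:lowdeg}) we
have $\deg u=d$, and hence $\deg g=0$. If $v(x_0)=0$ for some $x_0\in F^*$,
then by (O3) all the entries of $v$ have the right divisor $P_{\F_qx_0}$. This
divisor has degree one, which contradicts the first assertion.
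\end{proof}

The next lemma shows that a regular curve is determined by its equations of
degree at most $a+1$.

\begin{lemma}
\label{lem:determine}
Let $v$ be regular and let $w\ne0$ be a curve of degree at most $d$. If $Lw=0$
for all $L\in\cL_{a+1}(v)$, then $w=vc$ for some $c\in F^*$.
\end{lemma}

\begin{proof}
Let $\cN$ be the set of all $u\in\cR^N$ such that $Lu=0$ for all
$L\in\cL_{a+1}(v)$. This is a right $\cR$-module which contains $v$ and $w$.
By (\ref{eq:dim}),
$$
\dim_F\cL_{a+1}(v)\ge N(a+2)-(t+1)=(N-r)+(N-1).
$$
Therefore, the rows $\ell_{a+1}$, $L\in\cL_{a+1}(v)$, form a space of
dimension at least $N-1$. By (\ref{eq:product}) they annihilate the leading
coefficient of every nonzero element of $\cN$. Hence, all these leading
coefficients are proportional over $F$.

Let $u$ be a nonzero element of $\cN$ of least degree $e$. If $u'\in\cN$ has
degree $e'\ge e$, then we can choose $c\in F$ such that $uc\sigma^{e'-e}$,
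whose leading coefficient is $c^{q^e}u_e$, has the same leading term as $u'$.
By subtracting it and using induction on $e'$, we obtain $\cN=u\cR$. By
Lemma~\ref{lem:primitive} we have $v\in uF^*$, and hence $\cN=v\cR$. Since
$\deg w\le d=\deg v$, it follows that $w\in vF^*$.
\end{proof}

\subsection{Intersections}

\begin{lemma}
\label{lem:intersect}
Let $v,w$ be regular curves with $w\notin vF^*$. Then
$\dim_{\F_q}(U_v\cap U_w)\le t$. If equality holds, then
$$
E(v)=E(w)\qquad\text{and}\qquad Fv_d\ne Fw_d .
$$
\end{lemma}

\begin{proof}
Let $h=\dim_{\F_q}(U_v\cap U_w)$. By Lemma~\ref{lem:primitive}, the elements
$x\in F$ for which $w(x)\in U_v$ form a subspace of dimension $h$. If $Lv=0$,
then $Lw$ vanishes on this subspace. By (O2),
\begin{equation}
\label{eq:transfer}
Lv=0\ \text{ and }\ \deg(Lw)<h\quad\Longrightarrow\quad Lw=0 .
\end{equation}

For $L\in\cL_{a+1}(v)$ we have $\deg(Lw)\le a+1+d=t$. If $h>t$, then
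(\ref{eq:transfer}) and Lemma~\ref{lem:determine} give $w\in vF^*$. Hence,
$h\le t$.

Suppose that $h=t$. For $L\in\cL_a(v)$ we have $\deg(Lw)\le t-1$, so
$\cL_a(v)\subseteq\cL_a(w)$ by (\ref{eq:transfer}). These spaces have the same
dimension, and hence $E(v)=E(w)$. Finally, assume that $Fv_d=Fw_d$. For each
$L\in\cL_{a+1}(v)$ we have $\ell_{a+1}v_d=0$, so $\ell_{a+1}w_d=0$ and
$\deg(Lw)\le t-1$. Again, (\ref{eq:transfer}) and Lemma~\ref{lem:determine}
give $w\in vF^*$, a contradiction.
\end{proof}

\subsection{Two counting lemmas}

\begin{lemma}
\label{lem:regular}
Of the $Q^{N(d+1)}$ curves of degree at most $d$, a fraction of at least
$1-tq^a/Q$ are regular.
\end{lemma}

\begin{proof}
Let $v^{(1)},\ldots,v^{(N)}\in\cR$ be the entries of $v$. Put $a_i=a$ for
$i\le N-r$ and $a_i=a+1$ for $i>N-r$, so that $\sum_ia_i=t$. The $t$
polynomials
$$
\sigma^jv^{(i)},\qquad 1\le i\le N,\quad 0\le j<a_i,
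$$
have degrees at most $a+d=t-1$. Let $\Delta(v)$ be the determinant of the
$t\times t$ matrix of their coefficients.

Suppose that $\Delta(v)\ne0$. The polynomials with $j\le a-1$ are linearly
independent over $F$, and hence $\cL_{a-1}(v)=\{0\}$. The map $L\mapsto Lv$ on
the rows of degree at most $a$ has rank $t$, and hence
$\dim_F\cL_a(v)=N(a+1)-t=N-r$. Thus, $v$ is regular.

Each entry of the matrix is either zero or the $q^j$th power of a coefficient
of $v$, with $j\le a$. So $\Delta$ is an ordinary polynomial of total degree
at most $tq^a$ in the $N(d+1)$ coefficients of $v$. To see that it is nonzero,
take $v^{(i)}=\sigma^{m_i}$ with $m_i=a_1+\cdots+a_{i-1}$. Then
$m_i\le m_N=t-a-1=d$, and the $t$ polynomials are
$1,\sigma,\ldots,\sigma^{t-1}$. A nonzero polynomial of total degree $D$ over
$F$ vanishes on a fraction of at most $D/Q$ of the points~\cite{Sch}, and the
lemma follows.
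\end{proof}

From now on we identify $F^N$ with the field $K=\F_{Q^N}$ by means of a basis
over $F$. Multiplication by an element of $K^*$ is then an element of
$\GL_N(F)$. An $F$-subspace $E$ of $K$ is called \emph{free} if $\lambda E=E$,
$\lambda\in K^*$, implies that $\lambda\in F^*$.

\begin{lemma}
\label{lem:free}
Of the $r$-dimensional $F$-subspaces of $K$, a fraction of at least $1-1/Q$
are free.
\end{lemma}

\begin{proof}
The set $\{\lambda\in K:\lambda E\subseteq E\}$ is a subfield which contains
$F$. If $E$ is not free, then it is a vector space over $\F_{Q^p}$ for a prime
$p$ which divides both $N$ and $r$. In this case $r\ge2$ and $N-r\ge2$. There
are at most $\log_2r$ such primes, and each one accounts for
$$
\gauss{N/p}{r/p}{Q^p}\le\frac{Q^{r(N-r)/p}}{\prod_{i\ge1}(1-4^{-i})}
\le2Q^{r(N-r)/2}
$$
subspaces. Since $\gauss{N}{r}{Q}\ge Q^{r(N-r)}$, the fraction of subspaces
which are not free is at most $2Q^{-r}\log_2r$. This is at most $1/Q$, because
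$2\log_2r\le2^{r-1}$ for every integer $r\ge2$.
\end{proof}

\section{Constructions of cyclic codes}
\label{sec:cyclic}

\subsection{The main construction}

By Lemma~\ref{lem:intersect}, two regular curves can share a $t$-dimensional
subspace only if their flags consist of the same space $E$ and two different
points of it. We therefore allow only one point in each $E$, and choose these
points in a way which is compatible with the action of $K^*$.

\textbf{Construction I:} Let $n=Nz$ and $2\le t\le z$, where $N$ does not
divide $t$, and let $a,r,d$ be as in (\ref{eq:param}). Note that
$d=a(N-1)+r-1\ge1$.

\subsubsection{The points}
From each $K^*$-orbit of free $r$-dimensional $F$-subspaces choose a
representative $E$ and a one-dimensional $F$-subspace $p(E)\subseteq E$. For
$\lambda\in K^*$ put $p(\lambda E)=\lambda p(E)$. This is well defined since
$E$ is free.

\subsubsection{The curves}
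Let $\cV$ be the set of regular curves with $v_{d-1}\ne0$. A curve $v\in\cV$
is \emph{selected} if $E(v)$ is free and $Fv_d=p(E(v))$.

\subsubsection{The code}
Let $\C=\{U_v: v\text{ is selected}\}$.

\begin{theorem}
\label{thm:construction}
The set $\C$ is a cyclic code of $z$-dimensional subspaces of $\F_{q^n}$, any
two of which meet in dimension at most $t-1$. The stabilizer in $K^*$ of each
codeword is $\F_q^*$, and
$$
|\C|\ge\bigl(1-(t+2)q^{a-z}\bigr)q^{(n-z)t}.
$$
If $r=1$, then $\C$ is invariant under the whole group $\GL_N(F)$.
\end{theorem}

\begin{proof}
The codewords have dimension $z$ by Lemma~\ref{lem:primitive}. If $v$ is
selected and $\lambda\in K^*$, then $\lambda v$ is selected by
(\ref{eq:equiv}), so $\C$ is cyclic. If $r=1$, then every curve of $\cV$ is
selected, and the same argument applies to $\GL_N(F)$.

Let $v,w$ be selected curves with $w\notin vF^*$. If $E(v)=E(w)$, then
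$Fv_d=Fw_d$. Hence, by Lemma~\ref{lem:intersect},
$\dim(U_v\cap U_w)\le t-1$. Since $t\le z$, it also follows that
$U_v\ne U_w$. Thus, each codeword comes from exactly $Q-1$ selected curves,
which have the form $vc$, $c\in F^*$.

If $\lambda U_v=U_v$, then $\lambda v=vc$ for some $c\in F^*$. Comparing the
coefficients of $\sigma^d$ and $\sigma^{d-1}$, which are nonzero elements of
$K$, we obtain $\lambda=c^{q^d}=c^{q^{d-1}}$. Hence, $\lambda=c\in\F_q^*$.

It remains to count the codewords. By Lemma~\ref{lem:regular},
$$
|\cV|\ge\bigl(1-(tq^a+1)/Q\bigr)Q^{N(d+1)} .
$$
The group $\GL_N(F)$ preserves $\cV$, and it is transitive on the flags which
consist of a one-dimensional and an $r$-dimensional subspace. By
(\ref{eq:equiv}), all the flags belong to the same number of curves of $\cV$.
We use one of the $(Q^r-1)/(Q-1)$ flags of each free subspace. Therefore, by
Lemma~\ref{lem:free},
$$
|\C|\ge\Bigl(1-\frac1Q\Bigr)\frac{|\cV|}{Q^r-1}
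\ge\Bigl(1-\frac{tq^a+2}{Q}\Bigr)Q^{N(d+1)-r}.
$$
Finally, $N(d+1)-r=N(t-a)-r=(N-1)t$ and $Q^{(N-1)t}=q^{(n-z)t}$.
\end{proof}

\begin{example}
\label{ex:long}
If $N>t$, then $a=0$, $r=t$, and $d=t-1$. A curve is regular if and only if
$v_0,\ldots,v_{t-1}$ are linearly independent over $F$, and $E(v)$ is their
span. If also $\gcd(N,t)=1$, then every $E$ is free and
$$
|\C|=\frac{(Q^N-1)(Q^N-Q)\cdots(Q^N-Q^{t-1})}{Q^t-1}.
$$
For $N=3$ and $t=2$ we obtain a cyclic $(3z,q^{4z}-q^z,2z-2,z)_q$ code. The
lifted MRD code with the same parameters has $q^{4z}$ codewords.
\end{example}

\subsection{Codewords of smaller dimension}

Since the stabilizers act trivially on subspaces, the codewords of $\C$ can be
filled with an arbitrary code without losing the cyclic structure.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\C$ be the code of Construction~I. From each $K^*$-orbit of $\C$ choose a
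codeword $U$, and inside $U$ choose a code $\mathbb{D}_U$ with dimension $k$,
distance at least $2\delta$, and size $\cA_q(z,2\delta,k)$. Put
$\mathbb{D}_{\lambda U}=\lambda\mathbb{D}_U$. This is well defined, since the
stabilizer $\F_q^*$ of $U$ fixes every $\F_q$-subspace. The union of the codes
$\mathbb{D}_U$, $U\in\C$, is cyclic. Two of its members which come from
different codewords of $\C$ meet in dimension at most $t-1=k-\delta$, and in
particular they are distinct. Hence, the union has distance at least $2\delta$
and size $|\C|\cdot\cA_q(z,2\delta,k)$. The first assertion now follows from
Theorem~\ref{thm:construction}.

For the second assertion, $\cA_q(z,2\delta,k)\ge q^{(z-k)t}$ holds trivially
if $k=z$, and it is given by the lifted MRD code if $k\le z/2$.
\end{proof}

\begin{corollary}
\label{cor:optimal}
Consider the parameters of Theorem~\ref{thm:main} with $k=z$ or $k\le z/2$.
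Then
$$
(1-\varepsilon)\,\eta_\delta(q)\le
\frac{\Acyc_q(n,2\delta,k)}{J_q(n,k,t)}\le1 .
$$
Along any sequence of such parameters with $q^\delta\to\infty$,
$$
\Acyc_q(n,2\delta,k)\sim\cA_q(n,2\delta,k)\sim q^{(n-k)t}.
$$
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with (\ref{eq:johnson}). Since $N\ge2$ and
$t\le z$, we have $\varepsilon\le(z+2)q^{-z/2}$. This tends to zero, as
$q^z\ge q^\delta$ and $z\le\log_2q^z$.
\end{proof}

When $q$ and $\delta$ are bounded, Theorem~\ref{thm:main} transfers any lower
bound for unrestricted codes to cyclic codes. Indeed,
$(q^{z-i}-1)/(q^{n-i}-1)\ge q^{z-n}(1-q^{i-z})$ for $0\le i<t$, and therefore
\begin{equation}
\label{eq:density}
\frac{\Acyc_q(n,2\delta,k)}{J_q(n,k,t)}\ge
(1-\varepsilon)\,\eta_{z-t+1}(q)\,\frac{\cA_q(z,2\delta,k)}{J_q(z,k,t)} .
\end{equation}
Blackburn and Etzion~\cite{BE} proved that the last ratio tends to one as
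$z\to\infty$, for fixed $q$, $k$, and $\delta$. We obtain the following.

\begin{corollary}
Fix $q$ and $2\le t\le k$. If $n=Nz$, where $N$ does not divide $t$ and
$z\to\infty$, then $\Acyc_q(n,2\delta,k)\sim J_q(n,k,t)$.
\end{corollary}

\subsection{The case in which $n/k$ divides $t$}

In this case our method gives a weaker bound.

\begin{theorem}
\label{thm:divisible}
Let $n=Nk$, $N\ge2$, and $2\le t\le k$, and suppose that $N$ divides $t$. Then
$$
\Acyc_q(n,2\delta,k)\ge\bigl(1-tq^{t/N-1-k}\bigr)q^{(n-k)t-k}.
$$
\end{theorem}

\begin{proof}
Apply Section~\ref{sec:curves} with $z=k$ and with $t-1$ in place of $t$. Then
$a=t/N-1$, $r=N-1$, and $d=t-2-a$. Take the subspaces $U_v$ of all the regular
curves. They form a cyclic code by (\ref{eq:equiv}). By
Lemma~\ref{lem:intersect}, $\dim(U_v\cap U_w)\le t-1<k$ whenever
$w\notin vF^*$. By Lemma~\ref{lem:regular}, the size of the code is at least
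$(1-tq^a/Q)Q^{N(d+1)-1}$, and $N(d+1)=(N-1)t$.
\end{proof}

\subsection{Codes of length $2k$}

For $N=2$ it is convenient to describe the curves by their equations. All the
curves of lower degree can then be included, and the error term disappears.

\textbf{Construction II:} Let $F=\F_Q$, $Q=q^k$, and $t=2d+1\le k$. Take the
subspaces $S(f,g)$ of $F^2$ for all the coprime pairs $(f,g)$ in which both
degrees are at most $d$.

\begin{theorem}
\label{thm:half}
Construction~II gives a $(2k,q^{kt}+1,2\delta,k)_q$ code which is invariant
under $\GL_2(F)$. In particular, it is cyclic.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pairs} the codewords have dimension $k$, and inequivalent
pairs give subspaces which meet in dimension at most $2d=t-1$. The subspace
$S(f,g)$ is the kernel of the row $(f,-g)$. Its image under
$\Gamma\in\GL_2(F)$ is the kernel of $(f,-g)\Gamma^{-1}$. The entries of this
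row have degrees at most $d$ and generate the same right ideal as $f$ and $g$.
This proves the invariance.

Let $\pi_b$ be the number of classes of coprime pairs whose larger degree is
$b$, and fix a representative of each class. By considering a generator of
$f\cR+g\cR$, we see that each nonzero pair $(f,g)$ is equal to $(Df_0,Dg_0)$
for a unique representative $(f_0,g_0)$ and a unique $D\ne0$. Hence,
$$
Q^{2d+2}-1=\sum_{b=0}^d\pi_b\,(Q^{d-b+1}-1).
$$
Subtract $Q$ times the same identity for $d-1$ (both of its sides are zero if
$d=0$). We obtain $(Q-1)\sum_{b\le d}\pi_b=(Q-1)(Q^{2d+1}+1)$, so the code has
$Q^t+1$ codewords.
\end{proof}

\section{Codes which contain a lifted MRD code}
\label{sec:extension}

In this section $m=n-k\ge k\ge\delta\ge2$ and $F=\F_{q^m}$. We fix a
$k$-dimensional $\F_q$-subspace $A$ of $F$, and work in the $n$-dimensional
space $V=A\times F$. Let $Z=\{0\}\times F$. The codewords of a lifted MRD code
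are graphs of maps $A\to F$, and so they meet $Z$ trivially.

\subsection{The construction}

For $0\le s\le k-\delta$ and an $s$-dimensional subspace $Y$ of $F$, let
$\Phi(Y)$ be the set of all $f\in\cR$ of degree at most $k-\delta-s$ for which
$(f,P_Y)$ is coprime.

\begin{lemma}
\label{lem:mobius}
The size of $\Phi(Y)$ is $G(s)$, where $G(0)=q^{mt}$ and, for $s\ge1$,
$$
G(s)=\sum_{i=0}^{\min\{s,\,t-s\}}(-1)^iq^{\binom i2}\gauss{s}{i}{q}
\bigl(q^{m(t-s-i)}-1\bigr).
$$
Moreover, $G(s)\ge(1-q^{s-m})\,q^{m(t-s)}$.
\end{lemma}

\begin{proof}
If $s=0$, then $P_Y=1$ and every pair $(f,P_Y)$ is coprime. Let $s\ge1$. For a
subspace $Y'$ of codimension $i$ in $Y$, write $P_Y=D_{Y'}P_{Y'}$, where
$\deg D_{Y'}=i$. By (O1) and (O3), the right ideals which contain $P_Y$ are
exactly the ideals $D_{Y'}\cR$, and $D_{Y'}\cR\subseteq D_{Y''}\cR$ if and
only if $Y'\subseteq Y''$.

Define $Y(f)$ by $f\cR+P_Y\cR=D_{Y(f)}\cR$. The pair $(f,P_Y)$ is coprime if
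and only if $Y(f)=Y$, and this fails for $f=0$. We have $Y(f)\subseteq Y'$ if
and only if $f\in D_{Y'}\cR$. The number of nonzero $f$ of degree less than
$t-s$ with this property is $q^{m(t-s-i)}-1$ if $i\le t-s$, and zero
otherwise. M\"obius inversion in the lattice of subspaces of $Y$ gives the
formula.

If the pair is not coprime, then $f\in D_{Y'}\cR$ for a hyperplane $Y'$ of
$Y$. There are fewer than $q^s$ hyperplanes, and each one accounts for
$q^{m(t-s-1)}$ polynomials. This gives the inequality.
\end{proof}

\textbf{Construction III:} Let $s$ range over the multiples of $\delta$ with
$0\le s\le k-\delta$, let $Y$ range over the $s$-dimensional subspaces of $F$,
and let $f$ range over $\Phi(Y)$. By Lemma~\ref{lem:pairs}, the subspace
$S(f,P_Y)$ has dimension $m$. Since $V$ has codimension $m-k$ in $F^2$, the
intersection $S(f,P_Y)\cap V$ has dimension at least $k$. Choose a
$k$-dimensional subspace $X(f,Y)$ such that
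$$
\{0\}\times Y\subseteq X(f,Y)\subseteq S(f,P_Y)\cap V .
$$
The code consists of all the subspaces $X(f,Y)$, together with a largest code
with dimension $k$ and distance at least $2\delta$ inside $Z$.

\begin{theorem}
\label{thm:extension}
Construction~III gives an $(n,M,2\delta,k)_q$ code which contains a lifted MRD
code, where
$$
M=\sum_{j=0}^{\lfloor k/\delta\rfloor-1}\gauss{m}{j\delta}{q}G(j\delta)
+\cA_q(m,2\delta,k).
$$
\end{theorem}

\begin{proof}
For $s=0$ we obtain the graphs over $A$ of all the polynomials of degree at
most $k-\delta$, i.e., the lifted Gabidulin code. Call $\dim(X\cap Z)$ the
\emph{type} of a codeword $X$. Since $X(f,Y)\cap Z=\{0\}\times Y$, the type of
$X(f,Y)$ is $\dim Y$. The codewords inside $Z$ have type $k$. We show that two
subspaces $X,X'$ obtained from different data meet in dimension at most
$k-\delta$. This also shows that they are distinct. There are three cases.
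\begin{itemize}
\item Case 1: Both have type $k$. The claim holds by the choice of the code
inside $Z$.
\item Case 2: Both have the same type $s\le k-\delta$. The corresponding pairs
$(f,P_Y)$ and $(f',P_{Y'})$ are inequivalent, as they are distinct and
$P_Y,P_{Y'}$ are monic. Apply Lemma~\ref{lem:pairs} with $\alpha=k-\delta-s$
and $\beta=s$.
\item Case 3: The types are $s<s'$, so that $s'-s\ge\delta$. Project
$X\cap X'$ on $A$. The kernel lies in $X\cap Z$, which has dimension $s$. The
image lies in the projection of $X'$, which has dimension $k-s'$. Hence,
$\dim(X\cap X')\le s+k-s'\le k-\delta$.
\end{itemize}
The size of the code now follows from Lemma~\ref{lem:mobius}.
\end{proof}

\subsection{Analysis of the construction}

\begin{corollary}
\label{cor:ratio}
For fixed $q$ and $\delta\ge2$, the bound (\ref{eq:introbound}) holds as
$k\to\infty$, uniformly in $n\ge2k$. In particular, for all sufficiently large
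$k$ and all $n\ge2k$,
$$
\cA_2(n,4,k)>0.673\,J_2(n,k,k-1).
$$
\end{corollary}

\begin{proof}
We have $\gauss{m}{s}{q}=\prod_{i<s}(q^m-q^i)/|\GL_s(q)|$. By
Lemma~\ref{lem:mobius}, for fixed $s$ the ratio $\gauss{m}{s}{q}G(s)/q^{mt}$
tends to $1/|\GL_s(q)|$ as $m\ge k\to\infty$. All the terms in
Theorem~\ref{thm:extension} are nonnegative, and (\ref{eq:introbound})
follows. For $q=\delta=2$, use (\ref{eq:johnson}) and
$(1+\frac16)\eta_2(2)>0.6738$.
\end{proof}

The closest earlier constructions are the parallel construction~\cite{XC} and
its generalizations, e.g.,~\cite{Hei2}. They add to $\CMRD$ the liftings, with
respect to other coordinates, of the codewords of rank at most $k-\delta$ in a
second MRD code. For $n=2k=4\delta$, Construction~III gives the same code. For
$q=\delta=2$, $n=2k$, and $k\to\infty$, the ratio to the Johnson bound tends
to $0.577\ldots$ for $\CMRD$ and to $0.654\ldots$ for the parallel
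construction.

Theorem~\ref{thm:extension} is also useful for small parameters.
Table~\ref{tab:small} compares it with the best published values known to us,
most of which rest on computer searches; see~\cite{BOW,Kurz}. These earlier
values have not been checked against the latest online tables. The new values
use $\cA_2(6,4,4)=21$ and $\cA_2(7,4,4)\ge333$~\cite{HKKW}.

\begin{table}[h]
\centering
\caption{Lower bounds on $\cA_2(n,4,k)$}
\label{tab:small}
\begin{tabular}{|c|c|r|r|}
\hline
$n$ & $k$ & earlier value & Theorem~\ref{thm:extension}\\ \hline\hline
9 & 4 & 37265 & 37574\\ \hline
10 & 4 & 301213 & 303178\\ \hline
11 & 4 & 2383085 & 2436194\\ \hline
10 & 5 & 1188463 & 1192727\\ \hline
11 & 5 & 18728043 & 19320023\\ \hline
\end{tabular}
\end{table}

Let $\cB_q(n,2\delta,k)$ be the largest number of codewords which can be added
to a lifted MRD code without decreasing its distance. Upper bounds on this
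number were given in~\cite{ES} and extended in~\cite{Hei1,Kurz2}. Their
counting argument shows how little is lost in Construction~III.

\begin{corollary}
For $k\ge2\delta$ and $m\ge k$,
$$
1-q^{\delta-m}\le
\frac{\cB_q(n,2\delta,k)}{\gauss{m}{\delta}{q}\,q^{m(k-2\delta+1)}}
\le\frac{1}{\eta_\delta(q)} .
$$
\end{corollary}

\begin{proof}
The lower bound comes from the term $j=1$ in Theorem~\ref{thm:extension}.
Every $t$-dimensional subspace which meets $Z$ trivially lies in a codeword of
$\CMRD$~\cite{ES}. Hence, an added codeword contains no such subspace, and so
it meets $Z$ in dimension at least $\delta$. The codewords which contain a
given $\delta$-dimensional subspace of $Z$ form, in the quotient by this
subspace, a code with length $n-\delta$, dimension $k-\delta$, and distance at
least $2\delta$. By (\ref{eq:johnson}), there are at most
$q^{m(k-2\delta+1)}/\eta_\delta(q)$ of them.
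\end{proof}

\begin{remark}
If $n=2k$ and $3\delta>2k$, then two added codewords would meet inside $Z$ in
dimension at least $2\delta-k>k-\delta$. So a code which contains $\CMRD$ has
at most $q^{kt}+1$ codewords. Thus, for odd $t$ in this range, the cyclic code
of Theorem~\ref{thm:half} is at least as large as every code which contains a
lifted MRD code.
\end{remark}

\section{Conclusions and future research}
\label{sec:conclude}

We have shown that, for a wide range of parameters and at every distance,
requiring a constant dimension code to be cyclic costs asymptotically nothing
in its size. The codewords are additive curves, and their intersections are
controlled by one flag attached to each curve. The same point of view gives
larger extensions of lifted MRD codes. It does not close the gap to the
Johnson bound when $q$ and $\delta$ are fixed and $k$ grows, and it needs a
proper subfield of $\F_{q^n}$ which is large enough. The following problems
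are not settled here.
\begin{enumerate}
\item Can the factor $q^{-k}$ in Theorem~\ref{thm:divisible} be removed? For
$n=2k$, $t=2$, and $q\ge3$, the codes of~\cite{RRT} lose only a constant
factor.
\item How large can cyclic codes be when $n$ is prime and $k$ is proportional
to $n$?
\item Does $\cA_2(2k,4,k)/J_2(2k,k,k-1)$ tend to one as $k\to\infty$?
\item The equations of a codeword of Construction~I can be found by linear
algebra from any $t$-dimensional subspace of it. Is there an efficient decoder
which also corrects errors, up to half the minimum distance?
\end{enumerate}

\end{document}
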